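# Sharp trade-offs between near-unanimity and strategyproofness for restricted utilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** A randomized voting rule is $k$-unanimous if it surely elects an alternative that all but $k$ of the $n$ voters rank first. Lederer constructed such rules that are strategyproof when voters value their favorite alternative far above the others. We show that large electorates need no such condition: for every utility function, $k$ can be linear in $n$. If consecutive utilities differ by at least an $\eta$-fraction of their range, the best possible $k$ has order $\eta^2n$ for any fixed number of alternatives. We also determine the exact threshold for rank-based rules, solving a problem of Lederer. For ex post efficient rules, we prove an impossibility that holds for every $n\ge3$, and we show that Lederer's bound for three alternatives is tight up to a constant.

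## 1. Setting and previous results

There is a set $A$ of $m\ge3$ alternatives and a set $N$ of $n$ voters, and $1\le k<n/2$. Each voter reports a strict order on $A$. A *social decision scheme* (SDS) $f$ maps each profile to a lottery, viewed as a vector in $\mathbb R^A$. The lottery that surely picks $x$ is $e_x$.

A *utility function* is an injective map $u:A\to\mathbb R$, with values $u(1)>\dots>u(m)$. All sets $U$ of utility functions are assumed closed under renaming alternatives, and $u^\Pi$ is the set of renamings of $u$. An SDS is:

- *$U$-strategyproof* if $u\cdot f(R)\ge u\cdot f(R')$ whenever $R,R'$ differ only in one voter's report and $u\in U$ is consistent with that voter's order in $R$;
- *$k$-unanimous* if $f(R)=e_x$ whenever at least $n-k$ voters rank $x$ first;
- *(ex post) efficient* if Pareto-dominated alternatives get probability zero;
- *rank-based* if it depends only on the multiset of ranks that each alternative receives.

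Anonymous *tops-only* rules, which use only first choices, are rank-based.

When all utility functions are allowed, unanimous strategyproof SDSs are random dictatorships [3], and 1-unanimity is impossible [1]. For restricted sets, the best results I know are due to Lederer [5]. Put
$$U_k=\Big\{u:\ u(1)-u(2)\ge\sum_{i=\max(3,m-k+1)}^m\big(u(2)-u(i)\big)\Big\}.$$

**(A)** [5, Theorem 1] A $k$-unanimous $U$-strategyproof SDS exists if $U$ is defined by $u(1)-u(2)\ge k(u(2)-u(m))$, or if it is defined by $u(1)-u(2)\ge\sum_{i=3}^m(u(2)-u(i))$.

**(B)** [5, Theorem 2] If $u\notin U_k$, no rank-based SDS is $k$-unanimous and $u^\Pi$-strategyproof.

**(C)** [5, Theorem 5 with $\epsilon=k/n$] If $u(1)-u(2)\le\frac{k}{2n}(u(2)-u(3))$, no efficient SDS is $k$-unanimous and $u^\Pi$-strategyproof. For $k=1$, Lederer sharpens the threshold to $1/(n-2)$.

Both conditions in (A) force the top gap to be at least half the utility range, however large $n$ is. A computer-found rule for $m=3$, $k=1$ lowers this to one third [5, Remark 3]. Lederer shows that (B) is tight for $k\le2$ and for $k\ge m-2$. He leaves open the remaining cases, as well as the tightness of (C).

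## 2. New results

For $0<\eta\le1/(m-1)$, let
$$V_\eta=\{u:\ u(i)-u(i+1)\ge\eta\,(u(1)-u(m))\text{ for all }i<m\}.$$
Every utility function belongs to some $V_\eta$.

**Theorem 1 (all SDSs).**

(a) If $k\le \eta^2n/(5(m-1)^2)$, there is an anonymous, neutral, $k$-unanimous, $V_\eta$-strategyproof SDS.

(b) There is an absolute constant $C$ such that, for $\eta\le1/(4(m-1))$, every $k$-unanimous $V_\eta$-strategyproof SDS satisfies $k\le C\eta^2n$.

For larger $\eta$ we trivially have $k<n/2\le8(m-1)^2\eta^2n$. Thus, for fixed $m$ and up to rounding, the optimal $k$ is $\Theta(\eta^2n)$.

Part (a) removes the need for a large top gap in (A), and it shows that (B) fails for every $u\notin U_k$ once rank-basedness is dropped and $n$ is large. Moreover, $V_\eta$ occupies a fraction $(1-(m-1)\eta)^{m-2}$ of the simplex of normalized gap vectors. So if $m$ is fixed and $k=o(n)$, a single $k$-unanimous rule is strategyproof for all but a vanishing fraction of utility functions. Part (b) is a quantitative form of Benoît's theorem and assumes neither efficiency nor symmetry of the rule. In comparison, (C) gives only $k=O(\eta n)$, and only for efficient rules.

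**Theorem 2 (rank-based SDSs).** For all $m,n,k$ there is an anonymous, neutral, tops-only, efficient, $k$-unanimous, $U_k$-strategyproof SDS. Hence, by (B), a rank-based, $k$-unanimous, $U$-strategyproof SDS exists if and only if $U\subseteq U_k$.

The set $U_k$ contains both sets in (A), so this result subsumes (A) for every electorate size.

**Theorem 3 (efficient SDSs).** Let $u,v\in U$ and $3\le j\le m$, and put
$$\gamma=\frac{u(1)-u(2)}{u(2)-u(m)},\qquad \beta=\frac{v(2)-v(j)}{v(1)-v(j)}.$$
If
$$\gamma(1+\gamma)<\frac{\beta(1-\beta)}{1+\beta(1-\beta)},\tag{1}$$
then for no $n\ge3$ is there an efficient, 1-unanimous, $U$-strategyproof SDS.

Unlike the condition in (C), condition (1) does not depend on $n$. Taking $j=3$, it holds in each of the following cases.

- $U=u^\Pi$, the utilities are equally spaced, and $m\ge8$. Here $\beta=1/2$ and $\gamma\le1/6$.
- $U=V_\eta$ with $\eta\le1/7$. Again one can take $\beta=1/2$ and $\gamma\le1/6$. So efficiency cannot be added to Theorem 1(a).
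- $U=u^\Pi$, $m\ge4$, the values $u(2),\dots,u(m)$ are fixed arbitrarily, and $\epsilon=u(1)-u(2)$ is small enough. Up to $O(\epsilon^2)$, the two sides of (1) are $\epsilon/(u(2)-u(m))$ and $\epsilon/(u(2)-u(3))$.

A single utility function on three alternatives behaves differently.

**Theorem 4 (three alternatives).** If $m=3$ and $u(1)-u(2)\ge\frac{19k}{n}(u(2)-u(3))$, there is an anonymous, neutral, efficient, $k$-unanimous, $u^\Pi$-strategyproof SDS. Thus (C) is tight up to an absolute constant for $m=3$.

**Credit for ideas.** Using strict incentives in one part of a mechanism to absorb incentive violations in another is an idea found in [6, 7]. Those mechanisms approximate a target outcome, whereas $k$-unanimity must hold exactly. Theorem 1(b) is guided by Gibbard's analysis of adjacent swaps [3]. A related limit theorem for fine utility grids appears in [2]. The steps borrowed from [5] are marked below.

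## 3. Preliminaries

Write $a_+=\max(a,0)$, let $t_x$ be the number of voters ranking $x$ first, and let $\mathrm{RD}=\sum_x t_xe_x/n$ be the uniform random dictatorship. Primes denote quantities after a change of report. Other notation is local to each proof.

**Group deviations** [5, Proposition 1(4)]. Suppose $f$ is $U$-strategyproof and a group of voters has a common order consistent with $u\in U$. Then no joint misreport of the group increases $u\cdot f$. To see this, change the reports one at a time.

**Lemma 5 (gluing).** For each $x\in A$, let $F_x$ be a $U$-strategyproof SDS that equals RD whenever $n-t_x\ge(n-1)/2$. Define $f=F_x$ at profiles with $n-t_x<(n-1)/2$, and $f=\mathrm{RD}$ if no $x$ satisfies this inequality. Then $f$ is $U$-strategyproof.

*Proof.* Consider two profiles differing in one report. If $x$ satisfies the inequality at one of them, then $t_x>(n-1)/2$ at both. So no other alternative satisfies it at either, and $f=F_x$ at both. Otherwise $f=\mathrm{RD}$ at both. ∎

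## 4. Proof of Theorem 1

Put $q=m-1$ and normalize utilities so that $u(1)-u(m)=1$.

### 4.1 The construction

The rule moves gradually from $e_x$ to RD as opposition to $x$ grows. Pairwise votes against $x$ protect this transition from manipulation. These votes are then phased out, under the protection of RD's strict incentives.

Fix $x$. Let $r=n-t_x$, and for $y\ne x$ let $n_y$ be the number of voters preferring $y$ to $x$. Note that $t_y\le n_y\le r$. Define
$$g_y=\min\{1,(n_y-k)_+/k\},\qquad \psi=\max_{y\ne x}g_y,$$
$$P=\sum_{y\ne x}t_y(e_y-e_x),\qquad B=\sum_{y\ne x}g_y(e_y-e_x),$$
$$\lambda=\min\Big\{\frac{2qk}{\eta},\ \frac\eta q\Big(\frac{n-1}2-r\Big)_+\Big\},\qquad F_x=e_x+\frac{\psi P+\lambda B}{n}.$$

Since $q^2k/\eta^2\ge q^4k\ge1+4qk$, the hypothesis gives $n\ge1+4qk+4q^2k/\eta^2$. We obtain two facts.

1. If $r\le2qk$, then $\lambda=2qk/\eta$.
2. If $r\ge2qk$, then $t_y\ge2k$ for some $y\ne x$, so $\psi=1$.

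The coordinates of $F_x$ sum to one, and those other than $x$ are nonnegative. The $x$-coordinate is at least $(n-r-q\lambda)/n\ge0$, so $F_x$ is a lottery. If $r\le k$, then $F_x=e_x$. If $r\ge(n-1)/2$, then $\lambda=0$ and $\psi=1$, so $F_x=\mathrm{RD}$.

Let a voter with utility $u\in V_\eta$ misreport. The number $g_y$ can fall only if she prefers $y$ to $x$, and can rise only if she prefers $x$ to $y$. Hence
$$L_B:=u\cdot(B-B')=\sum_{y\ne x}|g_y-g'_y|\,|u(y)-u(x)|\ge\eta|\psi-\psi'|.$$
Also, $L_P:=u\cdot(P-P')$ is the utility difference between her true and reported favorites, so $L_P\ge\eta|r-r'|$.

If $r,r'\le2qk$, then $|u\cdot P'|\le r'\le2qk$, and fact 1 gives
$$n\,u\cdot(F_x-F'_x)=\psi L_P+(\psi-\psi')\,u\cdot P'+\frac{2qk}\eta L_B\ge0.$$
Otherwise $r,r'\ge2qk$, because $|r-r'|\le1$. Since $|u\cdot B'|\le q$ and $|\lambda-\lambda'|\le\frac\eta q|r-r'|$, fact 2 gives
$$n\,u\cdot(F_x-F'_x)=L_P+\lambda L_B+(\lambda-\lambda')\,u\cdot B'\ge0.$$
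Thus $F_x$ is $V_\eta$-strategyproof. Lemma 5 yields the rule required in (a). ∎

### 4.2 The upper bound on $k$

Let $f$ be $k$-unanimous and $V_\eta$-strategyproof, with $\eta\le1/(4q)\le1/8$.

**Lemma 6.** Suppose a group with a common order swaps two adjacent alternatives, changing $a\succ b$ to $b\succ a$. Let $D=f(R')-f(R)$ and $\mu=\min(|D_a|,|D_b|)$. Then
$$D_a\le D_b,\qquad |D_a+D_b|\le4\eta\mu,\qquad |D_c|\le4\eta\mu\quad(c\ne a,b).$$

*Proof.* Let $a$ have position $\ell$. Let $S_i$ be the sum of $D$ over the first $i$ alternatives of the old order, so that $S_0=S_m=0$. Choose $j\in\{1,\dots,q\}\setminus\{\ell\}$ maximizing $|S_j|$, and put $\sigma=|S_j|$. Then $|D_a+D_b|$ and all $|D_c|$ with $c\ne a,b$ are at most $2\sigma$.

Consider the utility gaps $h_j=1-(q-1)\eta$ and $h_i=\eta$ for $i\ne j$. Put $X=\sum_{i\ne\ell}h_iS_i+\eta S_{\ell-1}$. Apply strategyproofness to the swap and to its reverse, using these gaps. Summation by parts gives
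$$X+\eta D_a\le0\le X+\eta D_b.$$
Therefore $D_a\le D_b$ and $|X|\le\eta\max(|D_a|,|D_b|)\le\eta(\mu+2\sigma)$. On the other hand,
$$|X|\ge(1-2(q-1)\eta)\sigma\ge(\tfrac12+2\eta)\sigma.$$
Hence $\sigma\le2\eta\mu$. ∎

Fix distinct $x,y,z$. From now on all voters rank these three first, followed by the other alternatives in a fixed order. For $S\subseteq N$, let $Y_S(\rho)$ be the probability of $y$ when $S$ reports $\rho$ and everybody else reports $xyz$. Define
$$W(S)=\big[Y_S(yxz)-Y_S(xyz)\big]-\big[Y_S(zyx)-Y_S(zxy)\big].$$
Then $W(S)=0$ for $|S|\le k$, and $W(N)=1$. We show that $W$ is almost additive. Let $K,L$ be disjoint and let $M=N\setminus(K\cup L)$. Any of these sets may be empty.

**Step 1: a first approximation.** Consider the $6^3$ profiles in which each of $K,L,M$ has a common order, and record the probabilities of $x,y,z$ at each. Consider the following linear conditions on such an array:

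- each triple is nonnegative and sums to one;
- a common favorite of the three groups gets probability one;
- when a group swaps an adjacent pair $a\succ b$, the third coordinate is unchanged, and the change in $b$ is at least the change in $a$.

By Gibbard [3] (see also [8]), the swap conditions imply strategyproofness for all utility functions, and the exact solutions of this system are the three-voter random dictatorships.

By Lemma 6, our array violates each condition by at most $72\eta$. For the sum condition, note that each profile is at most nine swaps from a unanimous one, and each swap changes the sum by at most $8\eta$.

Hoffman's theorem [4] states that, for a fixed feasible finite linear system, the distance from any point to the solution set is at most a constant times its largest violation. Our system does not depend on $m,n,k,\eta$. So there is an absolute constant $C_1$ such that our array is entrywise within $C_1\eta$ of a random dictatorship, say with weights $w_K,w_L,w_M$.

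It follows that $|W(K)-w_K|\le4C_1\eta$, and likewise for $L$. Therefore, whenever $M$ reports $xyz$, each of $y$ and $z$ has probability at most
$$H=|W(K)|+|W(L)|+9C_1\eta.$$

**Step 2: a smaller error.** Keep $M$ at $xyz$. Every swap by $K$ or $L$ involves $y$ or $z$, so the two error bounds in Lemma 6 are at most $\epsilon:=4\eta H$.

Call the swaps $xyz\to yxz$ and $zxy\to zyx$ *promotions*. The *effect* of a promotion is the change in the probability of $y$. We claim:

$(*)$ The effect of a promotion by one of $K,L$ changes by at most $6\epsilon$ when the other group moves $z$ from third place to first.

Indeed, that move consists of two swaps. The swap of $x$ and $z$ changes the probability of $y$ by at most $\epsilon$, both before and after the promotion. It therefore changes the effect by at most $2\epsilon$. In the same way, the swap of $y$ and $z$ changes the amount that $x$ loses in the promotion by at most $2\epsilon$. This amount is always within $\epsilon$ of the effect, so the effect changes by at most $4\epsilon$. This proves $(*)$.

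Let $Y(\rho,\pi)$ be the probability of $y$ when $K$ reports $\rho$ and $L$ reports $\pi$. Put
$$\begin{aligned}
\Phi_0&=Y(yxz,yxz)-Y(xyz,xyz),\\
\Phi_1&=Y(zyx,yxz)-Y(zxy,xyz),\\
\Phi_2&=Y(zyx,zyx)-Y(zxy,zxy).
\end{aligned}$$
Then $W(K\cup L)=\Phi_0-\Phi_2$. Each $\Phi_i$ is the total effect of one promotion by each group, performed in either order.

To compare $\Phi_0$ with $\Phi_1$, let $K$ promote first. The two effects of $K$ differ by exactly $W(K)$. By $(*)$, those of $L$ differ by at most $6\epsilon$.

To compare $\Phi_1$ with $\Phi_2$, let $L$ promote first. Its two effects would differ by exactly $W(L)$ if $K$ reported $xyz$ instead of $zxy$. By $(*)$, their difference is therefore within $12\epsilon$ of $W(L)$. The two effects of $K$ differ by at most $6\epsilon$.

Altogether $|W(K\cup L)-W(K)-W(L)|\le24\epsilon$. With $C_2=864C_1$, this gives
$$|W(K\cup L)|\le(1+96\eta)\big(|W(K)|+|W(L)|\big)+C_2\eta^2.$$

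**Step 3: doubling.** Let $\omega_j=\max\{|W(S)|:|S|\le2^jk\}$. Then $\omega_0=0$ and $\omega_{j+1}\le2(1+96\eta)\omega_j+C_2\eta^2$. Summing the geometric series gives
$$\omega_j\le C_2\eta^2\,2^j(1+96\eta)^j.$$
If $k\le\eta^2n$, we are done. Otherwise take $j=\lceil\log_2(n/k)\rceil$, so that $j\le1+2\log_2(1/\eta)\le1/\eta$. Then
$$1=W(N)\le\omega_j\le2e^{96}C_2\,\eta^2n/k,$$
which proves (b). ∎

## 5. Proof of Theorem 2

It suffices to treat $n=2k+1$. For larger $n$, apply that rule to a uniformly random set of $2k+1$ voters, as in [5, Remark 2]. This preserves strategyproofness and $k$-unanimity. Our rule selects only alternatives that somebody ranks first, so efficiency holds as well.

**Lemma 7.** Let $u\in U_k$ have favorite $y$. Let $D\in\mathbb R^A$ have sum zero, with $D_y\ge0$ and $D_z\le D_y$ for all $z$. If $D_z>0$ for at most $k$ alternatives $z\ne y$, then $u\cdot D\ge0$.

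*Proof.* We have
$$u\cdot D=D_y(u(1)-u(2))-\sum_{z\ne y}D_z(u(2)-u(z)).$$
The last sum is at most $D_y$ times the sum in the definition of $U_k$. ∎

**The rule.** Let $s$ be the number of alternatives with $t_z>0$. Define
$$\theta=\max(1,k+3-s),\qquad b_z=(t_z-\theta)_+,\qquad a=\frac{n-\sum_zb_z}{s}.$$
Since $\sum_zb_z\le n-s$, we have $a\ge1$. Let $G$ give probability $(a+b_z)/n$ to each $z$ with $t_z>0$, and zero to the others. If $s\ge k+2$, then $G=\mathrm{RD}$.

Set $f=e_x$ if some $t_x\ge k+1$, and $f=G$ otherwise. Only strategyproofness needs proof. Suppose a voter with favorite $y$ reports a favorite $w\ne y$.

**$G$ is strategyproof.** This is clear if $s,s'\ge k+2$. Otherwise $\min(s,s')\le k+1$, and so $\theta=k+3-s$ and $\theta'=k+3-s'$. Put $D=n(G-G')$ and $Z=\{z\ne y,w:t_z>0\}$. Then $|Z|\le\min(s,s')-1\le k$, and $D$ vanishes outside $Z\cup\{y,w\}$.

We claim that $D_y\ge0$ and that $D_z\le D_y$ for $z\in Z$. There are four cases.

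1. *$t_y=1$, $t_w=0$.* The move only renames an alternative, so $D_z=0<D_y$.
2. *$t_y\ge2$, $t_w\ge1$.* Here $s'=s$. Put $\alpha=b_y-b'_y\ge0$ and $\alpha^*=b'_w-b_w\ge0$. Then $D_z=(\alpha^*-\alpha)/s$ and $D_y=\alpha+(\alpha^*-\alpha)/s$, which gives the claim.
3. *$t_y\ge2$, $t_w=0$.* Here $s'=s+1$ and $\theta'=\theta-1$. So $b'_y=b_y$ and $b_z\le b'_z\le b_z+1$, and hence $a'\le a$. Thus $D_y=a-a'\ge0$ and $D_z=a-a'+b_z-b'_z\le D_y$.
4. *$t_y=1$, $t_w\ge1$.* This reverses a move of type 3, so $a\le a'$ and $b_z\le b'_z+1$. Thus $D_z\le1\le a\le D_y$.

Applied to the reverse move, the claim also gives $D_w\le0$. Lemma 7 now shows that the voter does not gain.

**The majority clause.** If the truthful profile has a majority favorite, then either it is $y$ or the voter cannot change it. The only remaining case is that her report creates a majority, which means $t_w=k$.

The other $k+1$ votes are then spread over $s-1\le k+1$ alternatives, including $y$. Each of these alternatives has at most $k+1-(s-2)\le\theta$ votes, so each gets probability exactly $a/n$ under $G$. Lemma 7 applies to $D=G-e_w$, and again the voter does not gain. ∎

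## 6. Proof of Theorem 3

Suppose such an SDS $f$ exists. Call $S\subsetneq N$ *null* if, for every $x$, the outcome is $e_x$ whenever all voters outside $S$ rank $x$ first. Singletons are null. We prove:

> If $K,L$ are disjoint nonempty null sets and $M=N\setminus(K\cup L)$ is nonempty, then $S=K\cup L$ is null.

By induction, both $\{1\}$ and $N\setminus\{1\}$ are then null. This is contradictory when voter 1 ranks one alternative first and all the others rank another alternative first.

Fix $x$. For $y\ne x$, consider the profiles where $S$ ranks $y$ first, $M$ ranks $x$ first, and only $x,y$ are Pareto-optimal. All of them give $y$ the same probability $\tau_y$, as in Step 1 of [5, proof of Theorem 5]. Indeed, replace the orders one at a time by fixed orders starting with $yx$ or $xy$, keeping each favorite. Only $x,y$ remain Pareto-optimal, and strategyproofness in both directions keeps the lottery unchanged.

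Choose distinct $y,z\ne x$ with $\tau_y\le\tau_z$, and let $M$ report an order $xyz\cdots$. We use the following orders:

- $a=yx\cdots z$ and $b=zx\cdots y$;
- $c=yz\cdots$ and $d=zy\cdots$, each with $x$ in position $j$;
- $\bar c=yz\cdots x$.

Write $(\rho,\pi)$ for the profile where $K$ reports $\rho$ and $L$ reports $\pi$. At $(a,d)$ and $(c,d)$, every alternative outside $\{x,y,z\}$ is dominated by $y$. At $(c,b)$, every such alternative is dominated by $z$. Only $x,y$ are Pareto-optimal at $(a,a)$, $(c,\bar c)$ and $(\bar c,\bar c)$, and only $x,z$ are at $(b,b)$.

Let $p=f(a,d)$. Since $L$ is null, $K$ can obtain $e_x$ by ranking $x$ first. With utility $u$, this gives $p_z\le\gamma p_y$. Group $L$ can report $a$, and with utility $v$ this gives $p_z+\beta p_y\ge\beta\tau_y$. Now use the identity
$$(\beta+\gamma)(p_y+\beta p_z)=(1+\beta\gamma)(p_z+\beta p_y)+(1-\beta^2)(\gamma p_y-p_z).$$
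It yields
$$p_y+\beta p_z\ge\kappa\tau_y,\qquad\text{where }\kappa=\frac{\beta(1+\beta\gamma)}{\beta+\gamma}.$$

Let $Q=f(c,d)$. Group $K$, with utility $v$, can report $a$. Therefore
$$Q_y+\beta Q_z\ge\kappa\tau_y.\tag{2}$$
The same argument through $(c,b)$ and $(b,b)$, with the roles of the groups exchanged, gives
$$\beta Q_y+Q_z\ge\kappa\tau_z\ge\kappa\tau_y.\tag{3}$$
At $(c,\bar c)$, group $L$, with utility $u$, can report $d$. Writing $\bar\beta=1/(1+\gamma)$, we get
$$\tau_y\ge Q_y+\bar\beta Q_z.\tag{4}$$

Condition (1) implies $\gamma<1-\beta$, so $\beta<\bar\beta<1$. Multiply (2) by $(1-\beta\bar\beta)/(1-\beta^2)$ and (3) by $(\bar\beta-\beta)/(1-\beta^2)$. Both multipliers are positive. Adding and using (4) gives
$$\tau_y\ge\kappa\,\frac{1+\bar\beta}{1+\beta}\,\tau_y=\frac{\beta(1+\beta\gamma)(2+\gamma)}{(\beta+\gamma)(1+\beta)(1+\gamma)}\,\tau_y.$$
In the last fraction, the numerator minus the denominator equals
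$$\beta(1-\beta)-\gamma(1+\gamma)\big(1+\beta(1-\beta)\big),$$
which is positive by (1). Hence $\tau_y=0$ and $f(\bar c,\bar c)=e_x$.

At this profile $S$ ranks $x$ last, so by strategyproofness no reports of $S$ can change the outcome. Then let the members of $M$ switch, one at a time, to arbitrary orders with favorite $x$. The outcome stays $e_x$, since otherwise a voter would gain by switching back. Thus $S$ is null. ∎

## 7. Proof of Theorem 4

Normalize the utility values to $(\delta,0,-1)$, so that $\delta\ge19k/n$. If $\delta\ge1$, Theorem 2 applies. Assume $\delta<1$.

**A rule centered at $x$.** Let $a,b,c,d$ count the reports $yxz,zxy,yzx,zyx$, respectively. Put $s=c+d$ and $r=a+b+s=n-t_x$. Write $[i]=(i-k)_+$ and $\theta=(1+\delta)/(2+\delta)$. Define
$$J=[s]-[c]-[d],\qquad E=[a+s]+[b+s]-[s],$$
$$Y=[a+s]-[s]+[c]+\theta J,\qquad Z=[b+s]-[s]+[d]+\theta J,$$
$$T=e_x+\frac{Y(e_y-e_x)+Z(e_z-e_x)}n.$$

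Using $[i]=i-\min(i,k)$, we get $0\le J\le\min(c,d,k)$ and $E\ge(r-2k)_+$, as well as
$$t_y-Y=\min(a+s,k)-\min(s,k)+\min(c,k)-\theta J.$$
Hence $Y\ge0$ and $0\le t_y-Y\le k$, and likewise for $Z$. So $T$ is a lottery, and every renaming of $u$ satisfies
$$n\,|u\cdot(T-\mathrm{RD})|\le3k.\tag{5}$$

We claim that every misreport satisfies
$$n\,u\cdot(T-T')\ge\delta|E-E'|.\tag{6}$$
For the proof, let $a,b,c,d,s$ count only the other voters. We compute the increment in $(Y,Z)$ caused by a voter's report, relative to a report with favorite $x$.

Suppose $s<k$. Then $Y$ rises by one exactly when $a+s\ge k$ and she ranks $y$ above $x$. Similarly, $Z$ rises by one exactly when $b+s\ge k$ and she ranks $z$ above $x$. The increment in $E$ is the sum of these two increments. Truth-telling selects precisely the available increments that benefit her, and each wrong selection costs at least $\delta$. This proves (6) in this case.

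Suppose $s\ge k$. Then every report whose favorite is not $x$ raises $E$ by one. The report $yxz$ gives the increment $(1,0)$. The report $yzx$ gives $(1,0)$ if $c\ge k$, and $(\theta,\theta)$ otherwise. Reports with favorite $z$ are symmetric. Up to exchanging $y$ and $z$, the values of these increments are as follows.

| True order | $(0,0)$ | $(1,0)$ | $(0,1)$ | $(\theta,\theta)$ |
|---|---|---|---|---|
| $xyz$ | $0$ | $-\delta$ | $-1-\delta$ | $-\theta(1+2\delta)$ |
| $yxz$ | $0$ | $\delta$ | $-1$ | $\theta(\delta-1)$ |
| $yzx$ | $0$ | $1+\delta$ | $1$ | $1+\delta$ |

The truthful report attains the maximum of its row. A misreport that moves into or out of the column $(0,0)$ loses at least $\delta$, since $\theta>1/2$. This completes the proof of (6).

**Transition to RD.** Put $h=3k/\delta$, so that $n\ge4h+4k+3$. Define
$$\phi_1=\tfrac12(1-E/h)_+,\qquad \phi_2=\tfrac12\min\Big\{1,\ \frac1h\Big(\frac{n-1}2-r\Big)_+\Big\},$$
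$$\phi=\phi_1+\phi_2,\qquad F_x=\phi T+(1-\phi)\mathrm{RD}.$$
If $r\le k$, then $\phi=1$ and $F_x=e_x$. If $r\ge(n-1)/2$, then $\phi=0$ and $F_x=\mathrm{RD}$. For any misreport,
$$F_x-F'_x=\phi(T-T')+(1-\phi)(\mathrm{RD}-\mathrm{RD}')+(\phi-\phi')(T'-\mathrm{RD}').$$
Take the inner product with $nu$. By (5) and (6),
$$n\,u\cdot(F_x-F'_x)\ge\phi\delta|E-E'|+(1-\phi)\delta|r-r'|-3k|\phi-\phi'|.\tag{7}$$

Suppose $\phi_1>0$ at one of the two profiles. Then $r,r'<h+2k+1\le(n-1)/2-h$, so $\phi_2=\phi'_2=1/2$. Thus $\phi\ge1/2$ and $3k|\phi-\phi'|\le\delta|E-E'|/2$.

Otherwise $\phi_1=\phi'_1=0$. Then $1-\phi\ge1/2$ and $3k|\phi-\phi'|\le\delta|r-r'|/2$.

In both cases the right side of (7) is nonnegative. Lemma 5 gives an anonymous, neutral, $k$-unanimous, $u^\Pi$-strategyproof SDS. Since $Y\le t_y$ and $Z\le t_z$, it selects only alternatives that somebody ranks first. It is therefore efficient. ∎

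## 8. What remains open

The two bounds in Theorem 1 differ by a factor of order $m^2$. Its upper bound concerns the whole set $V_\eta$, so a rule designed for one utility function may do better, as Theorem 4 shows. The exact threshold for efficient rules is not determined here.
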